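# An explicit chain contraction for Arone's vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the top cohomology of the space of $n$ distinct ordered points in the plane. Arone proved that $H_*(\Sigma_n;L_n)=0$ unless $n$ is a prime power or twice a prime power, and deduced a bound on the Schwarz genus. We prove this by writing down a chain homotopy. The proof uses two bracket identities, the pigeonhole principle and a congruence for binomial coefficients.

## 1. Introduction

Let $F=F(\mathbb C,n)$ be the space of ordered $n$-tuples of distinct complex numbers. Put $G=\Sigma_n$ and $L_n=H^{n-1}(F;\mathbb Z)$. The *Schwarz genus* $g(q_n)$ of the covering $q_n\colon F\to F/G$ is the least number of open sets that cover $F/G$ and over each of which $q_n$ is trivial.

**Theorem A** (Arone [A, Theorem 1.4]). *Suppose that $n$ is not of the form $p^e$ or $2p^e$ with $p$ prime and $e\ge0$. Then $H_i(\Sigma_n;L_n)=0$ for all $i\ge 0$, and $g(q_n)<n$.*

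### Previous work

De Concini, Procesi and Salvetti [DPS] showed that $H_{n-1}(\Sigma_n;L_n)=0$ implies $g(q_n)<n$. Arone's proof of the vanishing has three ingredients:

- the theorem of Arone and Dwyer [AD], which follows work of Arone and Mahowald [AM], that $H_*(\Sigma_n;L_n\otimes\mathrm{sgn})=0$ unless $n$ is a prime power;
- a cofibration sequence that removes the sign twist, obtained in [AM] by applying Goodwillie calculus to the EHP sequence;
- a lemma on Spanier–Whitehead duality, proved by Goodwillie.

Arone, Dwyer and Lesh [ADL] later gave a more conceptual proof of the first ingredient, using Bredon homology and approximation by collections of $p$-subgroups. In 2026, Knudsen and Li [KL] approached the Arone–Mahowald theorem through configuration spaces, and Nervo [N, §1.3.1] proposed a route to it through a calculus version of the Gray sequence. I have not seen the full texts of these last two papers and make no detailed comparison with them.

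### What is new

We prove the following statement directly over $\mathbb Z$, in all degrees at once.

**Theorem B.** *Let $m\in\{3,4\}$, $a\ge1$ and $n>(m-1)a$. Then the integer $m^a\binom na$ annihilates $H_i(\Sigma_n;L_n)$ for all $i\geq 0$.*

The new step is formula (4) below, an explicit null-homotopy of multiplication by this integer. It replaces all three ingredients above. It needs no spectral sequence, no homology operations, no analysis of $p$-subgroups and no prior knowledge of the homology of any group.

*Theorem B implies the vanishing in Theorem A.* Let $p$ be any prime. Write $n=ab$ with $a=p^e$, $e\geq 0$ and $p\nmid b$. By hypothesis $b\ge3$, and so $b\ge 4$ if $p=3$. Take $m=3$ if $p\ne3$, and $m=4$ if $p=3$. Then $n>(m-1)a$ and $p\nmid m$. Since $(1+t)^n\equiv(1+t^a)^b \pmod p$, we have
$$\binom na\equiv b\not\equiv0\pmod p .$$
Thus the annihilator of $H_i(\Sigma_n;L_n)$ is an ideal of $\mathbb Z$ contained in no $p\mathbb Z$. It therefore contains $1$. ∎

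Sections 2 and 3 prove Theorem B, using the classical description of $L_n$ by Lie brackets. For completeness, Section 4 proves that description, and Section 5 proves the criterion of [DPS].

## 2. Three facts about brackets

The facts in this section are classical. Lemma 2 is the multilinear case of Lazard elimination [R]. For the four-term identity in Lemma 3, see for example [AI].

We work in the free associative ring $\mathbb Z\langle x_1,\dots,x_n\rangle$, with $[\xi,\eta]=\xi\eta-\eta\xi$. The group $G$ permutes the variables. The Jacobi identity reads
$$[\xi,[\eta,\zeta]]=[[\xi,\eta],\zeta]-[[\xi,\zeta],\eta].\tag{1}$$

A *word* is a nonempty sequence $w=i_1\cdots i_\ell$ of distinct letters from $\{1,\dots,n\}$. We identify it with the monomial $x_{i_1}\cdots x_{i_\ell}$, and put
$$[w]=[\cdots[[x_{i_1},x_{i_2}],x_{i_3}],\dots,x_{i_\ell}].$$
Let $\mathrm{Lie}(\xi_1,\dots,\xi_a)$ be the additive span of all iterated brackets in which each $\xi_j$ occurs exactly once, in any order. Put $\mathrm{Lie}_n=\mathrm{Lie}(x_1,\dots,x_n)$.

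**Lemma 1.** *The $(n-1)!$ elements $[w]$, where $w$ has length $n$ and begins with $1$, form a basis of $\mathrm{Lie}_n$. For two such words $w,w'$, the coefficient of $w'$ in $[w]$ is $\delta_{w,w'}$.*

*Proof.* By antisymmetry, each iterated bracket is $\pm[\cdots[[x_1,\eta_1],\eta_2],\dots,\eta_\ell]$ for some iterated brackets $\eta_j$. Repeated use of (1) breaks the $\eta_j$ into single variables, so the $[w]$ span. In the expansion of $[w]$, a term begins with $x_1$ only if each later variable is multiplied on the right. This gives the second assertion, and hence independence. ∎

Let $A\subseteq\{1,\dots,n\}$ have $a\ge1$ elements. An *$A$-system* is a family $\tau=(w_j)_{j\in A}$ of words such that $w_j$ begins with $j$, and each of the $n$ letters occurs in exactly one of the words. Put
$$\mathrm{Lie}_\tau=\mathrm{Lie}\big([w_j]:j\in A\big)\subseteq \mathrm{Lie}_n .$$

**Lemma 2.** *For each such $A$, we have $\mathrm{Lie}_n=\bigoplus_\tau \mathrm{Lie}_\tau$, where $\tau$ runs over the $A$-systems.*

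*Proof.* By symmetry we may assume $1\in A$. Build a basis element $[w]$ of Lemma 1 one letter at a time. We claim that each stage is a sum of iterated brackets of elements $[w_j]$, with one word $w_j$, beginning with $j$, for each $j\in A$ used so far. If the next letter $i$ lies in $A$, it starts a new word. If it does not, we use the fact that $[-,x_i]$ is a derivation: it turns each term into a sum of terms in which $i$ has been appended to one of the $w_j$. This proves the claim, so the $\mathrm{Lie}_\tau$ span $\mathrm{Lie}_n$.

Every $A$-system arises uniquely by starting from the $a$ one-letter words and inserting the other letters in increasing order, each immediately after a letter already placed. So there are $a(a+1)\cdots(n-1)=(n-1)!/(a-1)!$ systems. By Lemma 1 in $a$ variables, each $\mathrm{Lie}_\tau$ is generated by $(a-1)!$ elements. Altogether we have $(n-1)!$ generators of a free abelian group of rank $(n-1)!$. They form a basis, so the sum is direct. ∎

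For $m=3$ and $m=4$ respectively, consider the groups
$$\{1,(123),(132)\}\qquad\text{and}\qquad\{1,(12)(34),(13)(24),(14)(23)\}.$$
Each has order $m$, consists of even permutations, and is normal in $\Sigma_m$. By normality, every set $S$ of $m$ letters carries a well-defined copy $K(S)\le G$ of this group, fixing the other letters. We have $gK(S)g^{-1}=K(gS)$.

**Lemma 3.** *Let $m\in\{3,4\}$, and let $S$ be the set of the first $m$ letters of a word $w$ of length at least $m$. Then $\sum_{k\in K(S)}k[w]=0$.*

*Proof.* The later letters are fixed, so it suffices to treat $w=1\cdots m$. For $m=3$ the assertion is the Jacobi identity $[123]+[231]+[312]=0$. For $m=4$, identity (1) gives
$$[1234]+[2143]=[[x_1,x_2],[x_3,x_4]],\qquad [3412]+[4321]=[[x_3,x_4],[x_1,x_2]].$$
The right-hand sides add up to zero. ∎

## 3. Proof of Theorem B

Let $M=\mathrm{Lie}_n\otimes\mathrm{sgn}$. This is the abelian group $\mathrm{Lie}_n$, with the action of each permutation multiplied by its sign. Even permutations act as before. We have $L_n\cong\operatorname{Hom}(M,\mathbb Z)$ as $G$-modules (Lemma 4 below).

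**The complex.** Let $P$ be the standard free resolution of $\mathbb Z$. Thus $P_i=\mathbb Z[G^{i+1}]$ with the diagonal action, $P_{-1}=0$, and
$$d(g_0,\dots,g_i)=\sum_{j=0}^i(-1)^j(g_0,\dots,\widehat{g_j},\dots,g_i)\qquad(i\geq1).$$
By definition, $H_*(G;L_n)$ is the homology of the coinvariants $(P\otimes L_n)_G$. Each $P_i\otimes L_n$ is a free $\mathbb ZG$-module, so the norm $\sum_{g\in G}g$ identifies its coinvariants with its invariants. Hence $H_*(G;L_n)$ is the homology of the complex
$$(P\otimes L_n)^G=\operatorname{Hom}_G(M,P),\qquad df=d\circ f .$$

For $k\in G$, the usual prism operator
$$h_k(g_0,\dots,g_i)=\sum_{j=0}^i(-1)^j(kg_0,\dots,kg_j,g_j,\dots,g_i)$$
satisfies
$$dh_k+h_kd=1-k,\qquad g\,h_k=h_{gkg^{-1}}\,g\quad(g\in G).\tag{2}$$

**The pigeonhole step.** Let $|A|=a$, and let $\tau=(w_j)$ be an $A$-system. For each word $w_j$ of length at least $m$, let $S_j$ be the set of its first $m$ letters. These sets are disjoint. Let $K_\tau\le G$ be the direct product of the groups $K(S_j)$. Its order divides $m^a$, and $K_{g\tau}=gK_\tau g^{-1}$. We claim that
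$$\sum_{k\in K_\tau}kv=0\qquad\text{for all } v\in \mathrm{Lie}_\tau\subseteq M.\tag{3}$$

Since $n>(m-1)a$, some word $w_j$ has length at least $m$. The group $K(S_j)$ consists of even permutations and fixes all the other words. Each bracket spanning $\mathrm{Lie}_\tau$ is linear in $[w_j]$. So the sum over $K(S_j)$ kills $v$, by Lemma 3. Summing over the left cosets of $K(S_j)$ in $K_\tau$ gives (3).

**The homotopy.** Let $f\colon M\to P_i$ be a $G$-map. By Lemma 2 we may define an additive map $s_Af\colon M\to P_{i+1}$ by setting, for each $A$-system $\tau$,
$$\boxed{\;(s_Af)(v)=\frac{m^a}{|K_\tau|}\sum_{k\in K_\tau}h_k\big(f(v)\big)\qquad(v\in \mathrm{Lie}_\tau).\;}\tag{4}$$
For $v\in\mathrm{Lie}_\tau$, equations (2) and (3) and the equivariance of $f$ give
$$\big(d\,s_Af+s_A\,df\big)(v)=\frac{m^a}{|K_\tau|}\sum_{k\in K_\tau}\big(f(v)-f(kv)\big)=m^af(v).$$

If $g\in G$, then $g\tau$ is a $gA$-system and $gv\in\mathrm{Lie}_{g\tau}$. The second formula of (2) therefore gives
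$$g\big((s_Af)(v)\big)=(s_{gA}f)(gv).$$
So $sf=\sum_{|A|=a}s_Af$ is again a $G$-map. On the complex $\operatorname{Hom}_G(M,P)$ we now have
$$ds+sd=m^a\binom na\cdot\mathrm{id}.$$
This proves Theorem B. ∎

The sum over $A$ is the classical transfer for the Young subgroup $\Sigma_a\times\Sigma_{n-a}$, written out. Restrictions of the Lie module and of the partition complex to Young subgroups were studied in [AK] and [AB]. We use no results from those papers.

## 4. The module $L_n$

The next lemma is due to F. Cohen; see [C]. The proof combines the cells of Fox and Neuwirth [FN] with Ree's duality between shuffles and Lie elements [R].

**Lemma 4.** *For $n\ge2$, there is an isomorphism of $G$-modules $L_n\cong\operatorname{Hom}(\mathrm{Lie}_n,\mathbb Z)\otimes\mathrm{sgn}$.*

*Proof.* Let $W$ be the free abelian group on the words of length $n$. For words $u,v$ that together contain each letter once, let $\mathrm{sh}(u,v)\in W$ be the sum of all their shuffles. Let $R\subseteq W$ be the span of these sums.

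*Step 1: $L_n\cong(W/R)\otimes\mathrm{sgn}$.* The points of a configuration lie on vertical lines with real parts $t_1<\dots<t_\ell$. Reading the labels upwards on each line gives a sequence of words $(u_1|\cdots|u_\ell)$. The configurations with a given sequence form an open cell of dimension $n+\ell$. We orient it by the coordinates $(y_1,\dots,y_n,t_1,\dots,t_\ell)$, where $y_i$ is the imaginary part of the $i$th point. Together with $\infty$, these are the Fox–Neuwirth cells of the one-point compactification $F^+$.

The group $G$ preserves the orientation of $F$. Poincaré duality therefore gives a $G$-isomorphism $L_n\cong\widetilde H_{n+1}(F^+)$. The latter group is the cokernel of the boundary map from the cells with $\ell=2$ to those with $\ell=1$.

The cells with $\ell=1$ span $W\otimes\mathrm{sgn}$, because $G$ permutes the coordinates $y_i$. The only face of a cell $(u|v)$ that is not collapsed to $\infty$ is $t_1=t_2$. With collisions removed, this face is the union of the cells indexed by the shuffles of $u$ and $v$. These are all oriented by the same coordinates, so the boundary of $(u|v)$ is $\pm\mathrm{sh}(u,v)$.

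*Step 2: $W/R\cong\operatorname{Hom}(\mathrm{Lie}_n,\mathbb Z)$.* Give $W$ the $G$-invariant pairing for which the words are orthonormal. Let $\Delta$ be the ring homomorphism with $\Delta x_i=x_i\otimes1+1\otimes x_i$. For $\xi\in W$, the coefficient of $u\otimes v$ in $\Delta\xi$ is $\langle\xi,\mathrm{sh}(u,v)\rangle$. The elements satisfying $\Delta\xi=\xi\otimes1+1\otimes\xi$ are closed under brackets. Hence $\mathrm{Lie}_n$ is orthogonal to $R$, and the pairing gives a $G$-map
$$W/R\to\operatorname{Hom}(\mathrm{Lie}_n,\mathbb Z).$$

Suppose that a word of length $n$ does not begin with $1$. Write it as $uv$, where $v$ begins with $1$. In every other shuffle of $u$ and $v$, the letter $1$ is further to the left. By induction, $W/R$ is generated by the words beginning with $1$. By Lemma 1, our map sends these generators bijectively to a basis. It is therefore an isomorphism. ∎

## 5. The genus

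The hypothesis of Theorem A forces $n\ge12$. The following criterion of [DPS] therefore completes its proof.

**Lemma 5.** *If $n\ge4$ and $H_{n-1}(G;L_n)=0$, then $g(q_n)<n$.*

*Proof.* Put $r=n-1$. We use the standard fact that $F$ is $G$-homotopy equivalent to a finite free $G$-CW complex $X$ of dimension $r$. This is the complex dual to the cells of Section 4; see [BZ, §3].

Let $E$ be the join of $r$ copies of $G$. It is a free $G$-complex of dimension $r-1$, and it is $(r-2)$-connected. By the Hurewicz theorem, $\pi_{r-1}(E)$ is the module of cycles $Z\subseteq C_{r-1}(E)$.

By connectivity there is a cellular $G$-map $\varphi\colon X^{(r-1)}\to E$. Its obstruction cocycle is $c=\varphi_\#\partial\colon C_r(X)\to Z$. Obstruction theory [tD, §II.3] says that a $G$-map $X\to E$ exists if $[c]=0$ in $H^r\big(\operatorname{Hom}_G(C_*(X),Z)\big)$.

For every $G$-module $N$, the norm gives $\operatorname{Hom}_G(C_*(X),N)\cong(C^*(X)\otimes N)_G$, since $X$ is finite and free. As $r$ is the top dimension, right exactness gives
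$$H^r\big(\operatorname{Hom}_G(C_*(X),N)\big)\cong(L_n\otimes N)_G,$$
naturally in $N$. Regarded as a cochain with values in $C_{r-1}(E)$, the cocycle $c$ is the coboundary of $\varphi_\#$. Hence $[c]$ lies in
$$\ker\big((L_n\otimes Z)_G\to(L_n\otimes C_{r-1}(E))_G\big).$$
This kernel is $H_r(G;L_n)$, because
$$0\to Z\to C_{r-1}(E)\to\dots\to C_0(E)\to\mathbb Z\to0$$
is exact and the $C_j(E)$ are free. So $[c]=0$, and there is a $G$-map $F\to E$.

The open subset of $E$ on which the $j$th join coordinate is positive maps equivariantly to the $j$th copy of $G$. Pulling back, we cover $F$ by $r$ invariant open sets, each with a $G$-map to $G$. The covering $q_n$ is trivial over the image of each of them, so $g(q_n)\le r$. ∎

## 6. Why twice a prime power appears

Section 3 uses even permutations only to prevent the sign twist from disturbing (3). If we replace $M$ by $\mathrm{Lie}_n$, the same proof works, and it also allows $m=2$, with the group $\Sigma_2$ and the identity $[12]+[21]=0$.

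In the argument of Section 1 we may then take $m=2$ for odd $p$ and $m=3$ for $p=2$. This requires only $b>1$. Thus $H_*(\Sigma_n;L_n\otimes\mathrm{sgn})=0$ unless $n$ is a prime power, which recovers the vanishing statement that Arone imports from [AD]. For $L_n$ itself, the choice $m=2$ is unavailable because a transposition is odd. This accounts for the additional exceptions $n=2p^e$.

## References

[AI] I. Alekseev and S. O. Ivanov, *Higher Jacobi identities*, arXiv:1604.05281.

[A] G. Arone, *A note on the homology of $\Sigma_n$, the Schwartz genus, and solving polynomial equations*, Contemp. Math. 399 (2006), 1–10.

[AB] G. Arone and L. Brantner, *The action of Young subgroups on the partition complex*, arXiv:1801.01491.

[AD] G. Arone and W. Dwyer, *Partition complexes, Tits buildings and symmetric products*, Proc. London Math. Soc. 82 (2001), 229–256.

[ADL] G. Arone, W. Dwyer and K. Lesh, *Bredon homology of partition complexes*, arXiv:1306.0056.

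[AK] G. Arone and M. Kankaanrinta, *The homology of certain subgroups of the symmetric group with coefficients in Lie(n)*, J. Pure Appl. Algebra 127 (1998), 1–14.

[AM] G. Arone and M. Mahowald, *The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres*, Invent. Math. 135 (1999), 743–788.

[BZ] P. Blagojević and G. Ziegler, *Convex equipartitions via equivariant obstruction theory*, Israel J. Math. 200 (2014), 49–77.

[C] F. R. Cohen, *On configuration spaces, their homology, and Lie algebras*, J. Pure Appl. Algebra 100 (1995), 19–42.

[DPS] C. De Concini, C. Procesi and M. Salvetti, *On the equation of degree 6*, Comment. Math. Helv. 79 (2004), 605–617.

[tD] T. tom Dieck, *Transformation Groups*, de Gruyter, 1987.

[FN] R. Fox and L. Neuwirth, *The braid groups*, Math. Scand. 10 (1962), 119–126.

[KL] B. Knudsen and D. Li, *Configuration spaces and the Arone–Mahowald theorem*, arXiv:2606.20248.

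[N] M. Nervo, *An abelian model for the Goodwillie tower of the circle*, arXiv:2609.31269.

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
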